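\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BR}{\underline{\mathrm{R}}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\FAMMA}[4]{\{#1\times#2\times#3:#4\}}

\title{The border rank of $5\times5$ matrix multiplication\\ is bounded by $82$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit rule that turns any approximate algorithm for the product of $n\times n$ matrices into one for $(n+2)\times(n+2)$ matrices, at the price of $3(n+1)(n+2)+2$ more multiplications.
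Applied to Smirnov's $3\times3$ algorithm, it multiplies $5\times5$ matrices with $82$ multiplications, where the previous record was $89$.
It also lowers the bound on the border rank from $46$ to $45$ for $4\times4$ matrices and from $140$ to $137$ for $6\times6$ matrices.
The rule is valid over every field and can be verified by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

Strassen~\cite{Strassen} multiplied $2\times2$ matrices with $7$ multiplications, and Bini, Capovani, Romani and Lotti~\cite{BCRL} showed that further multiplications can be saved if an arbitrarily small error is tolerated.
How many are needed in this approximate sense is unknown for every square size beyond~$2$.
We first fix the terminology.

\begin{definitions}\label{def:border}
Let $\F$ be a field and let $z_{ij}$ be the linear form that sends a matrix to its entry $(i,j)$.
For linear forms $p,q,r$, the \emph{elementary tensor} $p\ot q\ot r$ is the trilinear form $(A,B,C)\mapsto p(A)\,q(B)\,r(C)$.
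The product of $n\times n$ matrices is encoded by the trilinear form $\operatorname{Trace}(ABC)$, that is, by
\begin{equation}\label{eq:M}
\M_n=\sum_{i,j,k} z_{ij}\ot z_{jk}\ot z_{ki},\qquad \M_0=0 .
\end{equation}
Its \emph{tensor rank} is the least number of elementary tensors whose sum is $\M_n$.
An \emph{approximate algorithm} $\FAMMA{n}{n}{n}{r}$ is a sum of $r$ elementary tensors with coefficients in $\F[\eps,\eps^{-1}]$ that is equal to $\M_n+O(\eps)$.
Here $O(\eps)$ stands for a tensor whose coefficients all lie in $\eps\,\F[\eps]$.
The least such $r$ is the \emph{border rank} $\BR(\M_n)$.
\end{definitions}

We are concerned with small sizes only, and not with the exponent of matrix multiplication.
For these sizes the records come from computer searches.
Smirnov~\cite{Smirnov} obtained $\FAMMA{3}{3}{3}{20}$ by numerical optimization, which improved on the $21$ multiplications of Sch\"onhage~\cite{Schonhage}; the bound $\BR(\M_4)\le46$ is also his.
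Sedoglavic and Smirnov~\cite{SS} proved that $\M_5$ has tensor rank at most $98$ and border rank at most $89$.
Their bound on the tensor rank has since been lowered several times, down to $93$ by Moosbauer and Poole~\cite{MP}.
To our knowledge, their bound on the border rank has not been improved.
The commutative approximate algorithm of Rosowski~\cite{Rosowski} also uses $89$ multiplications.

Our result is the following.

\begin{theorem}\label{thm:main}
Over every field and for every $n\ge0$,
\begin{equation}\label{eq:recursion}
\BR(\M_{n+2})\le \BR(\M_n)+3(n+1)(n+2)+2 .
\end{equation}
Over the real or the complex numbers, it follows that
\[
\BR(\M_5)\le 82 .
\]
Over every field, it follows that $\BR(\M_4)\le45$, $\BR(\M_5)\le83$ and $\BR(\M_6)\le137$.
\end{theorem}

Inequality~\eqref{eq:recursion} and the bound $83$ are proved here from scratch.
The other three bounds each use one published algorithm as a starting point: Smirnov's for $82$, and Strassen's for $45$ and $137$.

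The construction pairs two monomials in one multiplication, which is Pan's trilinear aggregation~\cite{Pan78,Pan82} (see~\cite{SB} for a recent account).
It cancels unwanted terms by making a family of linear forms sum to almost zero, a device of Sch\"onhage~\cite{Schonhage}.
The same pairing of monomials can be recognized in the partial algorithm of~\cite{SS}.
Invariance under cyclic permutation of the three factors is also a familiar ingredient~\cite{BILR,MP}.
What we add is the way the pieces are assembled.
Three cyclic copies of a single aggregation table cover all the monomials of $\M_{n+2}$ that lie outside a central $\M_n$, except for two.
This is made possible by a change of basis, depending on $\eps$, at the four corners of the matrices.

\section{Tensor representation of a bordered matrix product}\label{sec:representation}

For linear forms $p,q,r$ on the space of square matrices of a given size, we write
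\[
[p,q,r]=p\ot q\ot r+q\ot r\ot p+r\ot p\ot q,\qquad p^{3}=p\ot p\ot p .
\]
The bracket is linear in each argument, satisfies $[p,q,r]=[q,r,p]$, and costs three multiplications.
We denote by $\sigma$ the linear map on tensors such that $\sigma(p\ot q\ot r)=[p,q,r]$.
Expanding a cube gives, for any scalar $t$,
\begin{equation}\label{eq:cube}
(p+tq)^3=p^3+t\,[p,p,q]+t^2\,[p,q,q]+t^3q^3 .
\end{equation}

\subsection{Separating the centre from the border}

We index the rows and columns of $(n+2)\times(n+2)$ matrices by $0,1,\dots,n,s$, where $s=n+1$, and we name the coordinate forms as follows:
\begin{equation}\label{eq:names}
(z_{ij})=
\left(\begin{array}{c|ccc|c}
f&y_1&\cdots&y_n&h\\ \hline
x_1&m_{11}&\cdots&m_{1n}&w_1\\
\vdots&\vdots&&\vdots&\vdots\\
x_n&m_{n1}&\cdots&m_{nn}&w_n\\ \hline
e&u_1&\cdots&u_n&g
\end{array}\right).
\end{equation}
From now on $\M_n$ is written in the central forms $m_{ik}$.

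\begin{lemma}\label{lem:split}
Let $\mathcal{K}=f^3+g^3+[f,h,e]+[e,h,g]$. Then
\begin{equation}\label{eq:split}
\begin{split}
\M_{n+2}=\M_n+\mathcal{K}
&+\sum_{i,k=1}^{n}\bigl([x_i,y_k,m_{ki}]+[u_k,m_{ki},w_i]\bigr)\\
&+\sum_{i=1}^{n}\bigl([f,y_i,x_i]+[g,u_i,w_i]+[x_i,h,u_i]+[e,y_i,w_i]\bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Rotating a triple of indices in~\eqref{eq:M} rotates the three factors of its monomial.
We sort the triples by their number of entries in $\{0,s\}$, and let $i,k$ range over $\{1,\dots,n\}$.
Triples with no such entry give $\M_n$.
Triples with one are the rotations of $(i,0,k)$ and $(s,k,i)$, and give the first sum.
Triples with two are the rotations of $(0,0,i)$, $(s,s,i)$, $(i,0,s)$ and $(s,0,i)$, and give the second sum.
Triples with three are $(0,0,0)$, $(s,s,s)$ and the rotations of $(0,0,s)$ and $(s,0,s)$, and give $\mathcal{K}$.
\end{proof}

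\subsection{Rewriting the product of the corners}

The tensor $\mathcal{K}$ is the product of the $2\times2$ matrices formed by the corners.
We need it in a particular form.
Throughout the paper we put $\lambda=\eps^{-1}$.

\begin{lemma}\label{lem:corner}
We have
\begin{equation}\label{eq:corner}
\mathcal{K}=(f+\lambda h)^3+(g-\lambda h)^3+[\,f+\lambda h,\;h,\;e-\lambda f\,]+[\,g+\eps e,\;h,\;\lambda g-\lambda^2h\,].
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:cube} and the trilinearity of the bracket,
\begin{align*}
(f+\lambda h)^3&=f^3+\lambda[f,f,h]+\lambda^2[f,h,h]+\lambda^3h^3,\\
[f+\lambda h,h,e-\lambda f]&=[f,h,e]-\lambda[f,h,f]-\lambda^2[h,h,f]+\lambda[h,h,e],\\
(g-\lambda h)^3&=g^3-\lambda[g,g,h]+\lambda^2[g,h,h]-\lambda^3h^3,\\
[g+\eps e,h,\lambda g-\lambda^2h]&=[e,h,g]+\lambda[g,h,g]-\lambda^2[g,h,h]-\lambda[e,h,h].
\end{align*}
Since the bracket is invariant under rotation, all the terms containing $\lambda$ cancel in the sum of these four lines.
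\end{proof}

\begin{remark}
Identity~\eqref{eq:corner} is the classical algorithm for $2\times2$ matrices, conjugated by $\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$ and slightly regrouped.
It saves nothing by itself.
Its use is that the last bracket begins with a form close to $g$.
The table of the next section provides one term of that shape at no cost.
\end{remark}

\section{New approximate algorithms}\label{sec:new}

\subsection{An aggregation table}

The following variant of the identities of Pan and Sch\"onhage holds for arbitrary linear forms, with coefficients in any commutative ring.
Take forms
\[
p_i,\ q_k,\ y_k,\ \gamma_{ik}\quad(0\le i,k\le n),\qquad
w_i,\ \alpha_{ik},\ \beta_{ik}\quad(1\le i\le n,\ 0\le k\le n),\qquad \zeta .
\]
The tensor to be computed is
\begin{equation}\label{eq:S}
\mathcal{S}=\sum_{i,k=0}^{n}p_i\ot y_k\ot\gamma_{ik}
+\sum_{i=1}^{n}\sum_{k=0}^{n}\bigl(q_k\ot\beta_{ik}+\alpha_{ik}\ot y_k\bigr)\ot w_i
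+q_0\ot y_0\ot\zeta .
\end{equation}
Let $\eta$ be an indeterminate. Put $d_0=1$, and $d_k=2$ for $k\ge1$.
Add a row $i=0$ by setting $\alpha_{0k}=\beta_{0k}=0$ and
\begin{equation}\label{eq:w0}
w_0=\eta^2\zeta-\sum_{i=1}^{n}w_i .
\end{equation}
For $0\le i,k\le n$, define
\[
P_{ik}=p_i+\eta^{d_k}q_k+\eta^3\alpha_{ik},\qquad
Q_{ik}=y_k+\eta^{3-d_k}\beta_{ik},
\]
and form the sum of $(n+1)^2+(n+1)=(n+1)(n+2)$ elementary tensors
\begin{equation}\label{eq:Z}
\mathcal{Z}=\sum_{i,k=0}^{n}P_{ik}\ot Q_{ik}\ot(w_i+\eta^3\gamma_{ik})
-\sum_{i=0}^{n}p_i\ot\Bigl(\sum_{k=0}^{n}Q_{ik}\Bigr)\ot w_i .
\end{equation}

\begin{lemma}\label{lem:table}
We have $\mathcal{Z}=\eta^3\mathcal{S}+\eta^4\mathcal{E}$, where
\begin{equation}\label{eq:E}
\mathcal{E}=\sum_{k=1}^{n}q_k\ot y_k\ot\zeta
+\sum_{i=1}^{n}\sum_{k=0}^{n}\eta^{2-d_k}\,\alpha_{ik}\ot\beta_{ik}\ot w_i
+\sum_{i,k=0}^{n}\frac{P_{ik}\ot Q_{ik}-p_i\ot y_k}{\eta}\ot\gamma_{ik}
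\end{equation}
is a polynomial in $\eta$.
\end{lemma}

\begin{proof}
Splitting the third factor in the first sum of~\eqref{eq:Z} gives
\[
\mathcal{Z}=\sum_{i,k=0}^{n}(P_{ik}-p_i)\ot Q_{ik}\ot w_i+\eta^3\sum_{i,k=0}^{n}P_{ik}\ot Q_{ik}\ot\gamma_{ik}.
\]
Each difference $P_{ik}\ot Q_{ik}-p_i\ot y_k$ is divisible by $\eta$.
Hence the term on the right accounts for the first sum of~\eqref{eq:S} and the last sum of~\eqref{eq:E}.
The remaining term expands to
\[
\sum_{k=0}^{n}\eta^{d_k}q_k\ot y_k\ot\sum_{i=0}^{n}w_i
+\sum_{i=1}^{n}\sum_{k=0}^{n}\Bigl(\eta^3q_k\ot\beta_{ik}+\eta^3\alpha_{ik}\ot y_k+\eta^{6-d_k}\alpha_{ik}\ot\beta_{ik}\Bigr)\ot w_i .
\]
Here the last double sum accounts for the second sums of~\eqref{eq:S} and~\eqref{eq:E}.
Finally, $\sum_{i=0}^{n}w_i=\eta^2\zeta$ by~\eqref{eq:w0}, so the first part equals
\[
\eta^3\,q_0\ot y_0\ot\zeta+\eta^4\sum_{k=1}^{n}q_k\ot y_k\ot\zeta .\qedhere
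\]
\end{proof}

\subsection{A partial approximate matrix multiplication}

We now choose the forms of the table among combinations of the coordinates~\eqref{eq:names}.
For $1\le i,k\le n$, the symbols $y_k$ and $w_i$ denote the coordinates of the same name.
With $\delta_{ik}$ the Kronecker symbol, the other forms are
\begin{equation}\label{eq:choice}
\begin{aligned}
p_0&=f+\lambda h,\quad & p_i&=x_i, & y_0&=h, & \zeta&=\lambda g-\lambda^2h,\\
q_0&=g+\eps e, & q_k&=u_k, & \alpha_{i0}&=0, & \alpha_{ik}&=\delta_{ik}\,e,\\
\gamma_{00}&=e-\lambda f, & \gamma_{0k}&=x_k,\quad & \beta_{i0}&=u_i, & \beta_{ik}&=m_{ki},\\
\gamma_{i0}&=u_i-\lambda y_i,\quad & \gamma_{ik}&=m_{ki}.\quad
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cover}
With the choice~\eqref{eq:choice},
\[
(f+\lambda h)^3+(g-\lambda h)^3+\sigma(\mathcal{S})=\M_{n+2}-\M_n+\eps\sum_{i=1}^{n}[e,u_i,w_i].
\]
\end{lemma}

\begin{proof}
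Substituting~\eqref{eq:choice} in~\eqref{eq:S} gives
\begin{align*}
\sigma(\mathcal{S})={}&[f+\lambda h,\,h,\,e-\lambda f]+[g+\eps e,\,h,\,\lambda g-\lambda^2h]\\
&+\sum_{i,k=1}^{n}\bigl([x_i,y_k,m_{ki}]+[u_k,m_{ki},w_i]\bigr)\\
&+\sum_{i=1}^{n}\bigl([f+\lambda h,\,y_i,\,x_i]+[g+\eps e,\,u_i,\,w_i]+[x_i,\,h,\,u_i-\lambda y_i]+[e,y_i,w_i]\bigr).
\end{align*}
By Lemma~\ref{lem:corner}, the first line and the two cubes add up to $\mathcal{K}$.
The second line is the first sum of~\eqref{eq:split}.
In the third line, the terms $\lambda[h,y_i,x_i]$ and $-\lambda[x_i,h,y_i]$ cancel, because the bracket is invariant under rotation.
What is left of that line is the second sum of~\eqref{eq:split} plus $\eps\sum_i[e,u_i,w_i]$.
Lemma~\ref{lem:split} concludes the proof.
\end{proof}

\paragraph{Trilinear form of the partial algorithm.}
We put $\eta=\eps^4$ and write out $\sigma(\mathcal{Z})$.
Recall that
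\[
p_0=f+\eps^{-1}h,\qquad q_0=g+\eps e,\qquad w_0=\eta^2(\eps^{-1}g-\eps^{-2}h)-\sum_{i=1}^{n}w_i .
\]
With all indices running from $1$ to $n$, we have $\sigma(\mathcal{Z})=\rho_1+\rho_2+\rho_3+\rho_4-\rho_5-\rho_6$, where
\begin{align*}
\rho_1&=\sum_{i,k}\bigl[\,x_i+\eta^2u_k+\eta^3\delta_{ik}e,\;\; y_k+\eta\,m_{ki},\;\; w_i+\eta^3m_{ki}\,\bigr],\\
\rho_2&=\sum_{i}\bigl[\,x_i+\eta\,q_0,\;\; h+\eta^2u_i,\;\; w_i+\eta^3(u_i-\eps^{-1}y_i)\,\bigr],\\
\rho_3&=\sum_{k}\bigl[\,p_0+\eta^2u_k,\;\; y_k,\;\; w_0+\eta^3x_k\,\bigr],\\
\rho_4&=\bigl[\,p_0+\eta\,q_0,\;\; h,\;\; w_0+\eta^3(e-\eps^{-1}f)\,\bigr],\\
\rho_5&=\sum_{i}\Bigl[\,x_i,\;\; h+\eta^2u_i+\sum_k(y_k+\eta\,m_{ki}),\;\; w_i\,\Bigr],\\
\rho_6&=\Bigl[\,p_0,\;\; h+\sum_k y_k,\;\; w_0\,\Bigr].
\end{align*}
The partial algorithm is
\begin{equation}\label{eq:T}
\mathcal{T}_\eps=(f+\eps^{-1}h)^3+(g-\eps^{-1}h)^3+\eps^{-12}\bigl(\rho_1+\rho_2+\rho_3+\rho_4-\rho_5-\rho_6\bigr).
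\end{equation}

\begin{proposition}\label{prop:partial}
The tensor $\mathcal{T}_\eps$ is a sum of $3(n+1)(n+2)+2$ elementary tensors with coefficients in $\mathbb{Z}[\eps,\eps^{-1}]$, and
\[
\mathcal{T}_\eps=\M_{n+2}-\M_n+O(\eps).
\]
\end{proposition}

\begin{proof}
There are two cubes and $n^2+n+n+1+n+1=(n+1)(n+2)$ brackets, which gives the count.
By Lemma~\ref{lem:table} with $\eta=\eps^4$,
\[
\eps^{-12}\sigma(\mathcal{Z})=\sigma(\mathcal{S})+\eps^4\sigma(\mathcal{E}).
\]
By~\eqref{eq:E}, $\mathcal{E}$ is a combination, with coefficients in $\mathbb{Z}[\eta]$, of elementary tensors whose three factors are as follows.
\begin{itemize}
\item The first is one of $p_i,q_k,\alpha_{ik}$, and has a pole of order at most $1$ at $\eps=0$.
\item The second is one of $y_k,\beta_{ik}$, and has no pole.
\item The third is one of $\zeta,\gamma_{ik}$ or $w_i$ with $i\ge1$, and has a pole of order at most $2$.
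\end{itemize}
So $\mathcal{E}$ has a pole of order at most $3$, and $\eps^4\sigma(\mathcal{E})=O(\eps)$.
The claim now follows from Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Upper bound $82$ on the border rank of $\M_5$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write an approximate algorithm for $\M_n$ in the central forms $m_{ik}$ and add $\mathcal{T}_\eps$ to it.
By Proposition~\ref{prop:partial}, the sum is an approximate algorithm for $\M_{n+2}$.
The coefficients of $\mathcal{T}_\eps$ are integers, so this proves~\eqref{eq:recursion} over every field.

For $n=3$, the tensor $\mathcal{T}_\eps$ has $3\cdot4\cdot5+2=62$ summands.
Smirnov~\cite{Smirnov} proved that $\BR(\M_3)\le20$ by an explicit algorithm with real coefficients.
Therefore, over the real or the complex numbers,
\[
\FAMMA{5}{5}{5}{82}=\mathcal{T}_\eps+\FAMMA{3}{3}{3}{20}.
\]

Over an arbitrary field, we start from $\BR(\M_1)=1$.
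Inequality~\eqref{eq:recursion} gives $\BR(\M_3)\le1+20=21$ and then $\BR(\M_5)\le21+62=83$.
Strassen's algorithm~\cite{Strassen} shows that $\BR(\M_2)\le7$ over every field.
It gives $\BR(\M_4)\le7+38=45$ and then $\BR(\M_6)\le45+92=137$.
\end{proof}

The bound $82$ holds, by the same proof, over any field on which $\BR(\M_3)\le20$.

\paragraph{Other sizes.}
Let $b(n)=\lfloor(2n^3+3n^2+2n)/4\rfloor$.
Then $b(2)=8$, $b(3)=21$ and $b(n+2)-b(n)=3(n+1)(n+2)+2$.
By induction, over the real or the complex numbers,
\[
\BR(\M_n)\le\left\lfloor\frac{2n^3+3n^2+2n}{4}\right\rfloor-1\qquad\text{for all } n\ge2 .
\]
The table compares this bound with the best earlier ones known to us.
The value $140=7\cdot20$ comes from the tensor product of the algorithms of Strassen and Smirnov.
\[
\begin{array}{l|ccccc}
n&2&3&4&5&6\\ \hline
\text{earlier bound}&7&20&46&89&140\\
\text{this paper}&7&20&\mathbf{45}&\mathbf{82}&\mathbf{137}
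\end{array}
\]
Border rank is submultiplicative under tensor products, so we also obtain $\BR(\M_{10})\le7\cdot82=574$ and $\BR(\M_{15})\le20\cdot82=1640$.

\section{Perspectives}

We have lowered the upper bound on the border rank of $\M_5$ from $89$ to $82$.
We do not claim that $82$ is optimal, and the exact value remains open: the lower bounds of Landsberg and Micha{\l}ek~\cite{LM} are below $50$ at this size.
Our construction is approximate and does not improve the bounds on tensor rank of~\cite{SS,MP}.

One may ask whether the final constant $2$ in~\eqref{eq:recursion} can be replaced by $1$.
The algorithms of Strassen and Smirnov show that it can for $n=0$ and $n=1$.
A positive answer for $n=2$ and $n=3$ would give $\BR(\M_4)\le44$ and $\BR(\M_5)\le81$.
We have not been able to prove this.
The tensor $\sigma(\mathcal{S})$ vanishes on block diagonal matrices with blocks of sizes $1,n,1$.
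On these matrices, the summands outside the three tables must therefore compute $\M_n+f^3+g^3$ by themselves.
So a further saving requires either a change in the tables, or an approximate algorithm for this direct sum that is shorter than separate algorithms for its parts.

\end{document}
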